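\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\col}{col}

\title{A short proof of the eigenspace theorem for opposition graphs of spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Beule, Mattheus and Metsch found the multiplicity of the smallest eigenvalue of the opposition graph on maximal flags of a classical spherical building, together with combinatorial spanning sets for its eigenspace. We give a short proof of their theorem. A three-term recurrence replaces the quotient matrices and intersection numbers, and one determinant shows that no eigenvectors are missing. The value of the smallest eigenvalue, previously an input obtained from character theory, comes out of the same argument. We also correct the statement in type $D_n$.
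\end{abstract}

\tableofcontents

\section{Introduction}

An Erd\H{o}s-Ko-Rado (EKR) set of maximal flags in a finite spherical building is an independent set of the opposition graph. Building on work of Brouwer \cite{Brouwer10}, De Beule, Mattheus and Metsch \cite{DBMM22} found the smallest eigenvalue of this graph in the classical types, and bounded the size of EKR-sets with the ratio bound. To understand equality in that bound, one wants to know the corresponding eigenspace. They described it in a sequel \cite{DBMM24}, and Heering, Lansdown and Metsch \cite{HLM24} used the description to classify the largest EKR-sets in vector spaces of even dimension over large fields. A later classification in polar spaces \cite{DBHMM25} is arranged so as not to need such a description.

The proof in \cite{DBMM24}, which is the only one we know of, has three parts. The dimension of the eigenspace is read off from \cite{DBMM22}, Kilmoyer's matrices for the reflection representation, and the generic degrees of the Iwahori-Hecke algebra. Eigenvectors are then found by computing a quotient matrix. Finally their span is shown to be large enough, by computing intersection numbers and verifying a triangular criterion.

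We will not need to know the dimension in advance. Instead we write down an invariant space that contains every function depending only on the point of a flag and relevant to the problem, and show that the eigenvalues on its orthogonal complement are too small. The reason is simple. The adjacency matrix is a product of generators of the Iwahori-Hecke algebra. On an invariant subspace without functions of the point, these generators have few fixed vectors, and this makes the determinant of their product small.

Several ingredients have a history. The functions $\chi_j^P$ below are those of \cite{DBMM24}. Evaluating the central element $A_{w_0}^2$ by a determinant is Springer's argument \cite[Theorem 9.2.2]{GP00}, and it underlies \cite{Brouwer10,DBMM22}. Our bound on fixed spaces is an elementary relative of Scott's inequality \cite{Scott77}. Lifting eigenvectors from partial flags is used in \cite{DBMM22,DBHMM25}, and the reflection representation goes back to \cite{CIK71}. Our contribution is to combine the determinant with the bound on fixed spaces, and to obtain the eigenvectors and their independence from a recurrence.

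\medskip
\noindent\textbf{Results.} We write $[n]=\{1,\dots,n\}$, and dimension always means vector dimension. The first two theorems contain the two main theorems of \cite{DBMM24} and the associated multiplicities.

\begin{theorem}\label{thm:A}
Let $n\ge1$. The opposition graph on the maximal flags $c=(U_0,\dots,U_{n+1})$ of $\Fq^{n+1}$ has smallest eigenvalue $-q^{(n^2-1)/2}$, with multiplicity $\lceil n/2\rceil\frac{q^{n+1}-q}{q-1}$. If $n=2m-1$, then the eigenspace is spanned by the functions
\[
\chi_j^P(c)=\begin{cases}
q^j&\text{if } P\subseteq U_m \text{ and } P\not\subseteq U_{m-j},\\
-1&\text{if } P\subseteq U_{m+j} \text{ and } P\not\subseteq U_m,\\
0&\text{otherwise,}
\end{cases}
\]
where $j\in[m]$ and $P$ is a point. Omitting any one point $P$ leaves a basis.
\end{theorem}

Let $\PS(n,e,q)$ be a classical polar space of rank $n\ge2$ over $\Fq$, with $q^e+1$ generators on each $(n-1)$-space, so that $e\in\{0,\frac12,1,\frac32,2\}$. Put
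\[
g=\frac{q^e(q^n-1)(q^{n+e-2}+1)}{(q-1)(q^{e-1}+1)}.
\]
The modules $M=M_{([n-1],[1])}$ and $Z=M_{(\emptyset,[n])}$ are recalled in Section~\ref{sec:previous}.

\begin{theorem}\label{thm:B}
For a maximal flag $c=(U_0,\dots,U_n)$ of $\PS(n,e,q)$, a point $P$ and $j\in[n]$, let
\[
\chi_j^P(c)=\begin{cases}
q^{j+e-1}&\text{if } P\subseteq U_n \text{ and } P\not\subseteq U_{n-j},\\
-1&\text{if } P\subseteq U_{n-j}^\perp \text{ and } P\not\subseteq U_n,\\
0&\text{otherwise.}
\end{cases}
\]
\begin{enumerate}
\item[(a)] These functions are eigenvectors of the opposition graph for $\lambda=-q^{(n-1)(n+e-1)}$, and they span $M$. More precisely, $M$ is the direct sum of the $n$ spaces $\mathrm{span}_P\{\chi_j^P\}$, each of which has dimension $g$.
\item[(b)] If $n$ is even or $e\ge1$, then $\lambda$ is the smallest eigenvalue. If moreover $e>0$, its eigenspace is $M$, except that it is $M\oplus Z$ when $n$ is odd and $e=1$. If $n$ is odd and $e<1$, then the smallest eigenvalue is $-q^{n(n-1)}$ and its eigenspace is $Z$.
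\end{enumerate}
\end{theorem}

A maximal flag in type $D_n$ is a tuple $c=(U_1,\dots,U_{n-2},U_+,U_-)$ in $\PS(n,0,q)$, where $U_+$ and $U_-$ are generators of the two classes meeting in an $(n-1)$-space $U_{n-1}$. It gives two maximal flags $c^\pm=(U_0,\dots,U_{n-1},U_\pm)$ of the polar space.

\begin{theorem}\label{thm:D}
In type $D_n$, $n\ge4$, the smallest eigenvalue of the opposition graph is $-q^{(n-1)^2}$. Its eigenspace is spanned by the functions $c\mapsto\chi_j^P(c^+)+\chi_j^P(c^-)$ with $2\le j\le n$, together with the functions $c\mapsto\chi_1^P(c^+)$ if $n$ is even. The values of $j$ contribute direct summands of dimension $g$, so the multiplicity is $(n-1)g$ for odd $n$ and $ng$ for even $n$.
\end{theorem}

Theorem~\ref{thm:D} differs in two respects from the statements in \cite{DBMM24}; see Remark~\ref{rem:D}.

\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:previous} lists the standard facts that we use. Section~\ref{sec:det} contains the determinant argument and Section~\ref{sec:span} the recurrence. They are applied to the three types in Section~\ref{sec:types}. No result of \cite{DBMM22} or \cite{DBMM24} is assumed.

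\section{Previous results}\label{sec:previous}

Let $\cC$ be the set of maximal flags and $\cP$ the set of points. The elements $U_i$ of a flag are indexed by the nodes $i$ of the Dynkin diagram, and $i\sim j$ means that two nodes are joined. Let $W$ be the Weyl group, with generators $s_i$ and longest element $w_0$, and let $A_w$ be the adjacency matrix of the relation on $\cC$ indexed by $w\in W$. The opposition graph has adjacency matrix $A_{w_0}$, and we call its valency $k$.

An \textbf{$i$-panel} is a class of flags that agree outside position $i$. It has $q_i+1$ members, where $q_i=q$ except that $q_n=q^e$ in type $B_n$. Let $E_i$ be the operator on $\C^\cC$ that averages over $i$-panels. It is an orthogonal projection. We normalize
\[
T=\frac{A_{w_0}}{k},\qquad T_i=\frac{A_{s_i}}{q_i}=E_i-\frac1{q_i}(I-E_i).
\]
A \textbf{module} is a subspace of $\C^\cC$ invariant under all $E_i$. The orthogonal complement of a module is again a module. A \textbf{point function} is a function on $\cC$ that depends only on $U_1$. The eigenvalue of $T$ that we are after is $-\theta$, where $\theta$ is as follows.
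\[
\begin{array}{c|c|c|c}
\text{type}&\ell(w_0)&k&\theta\\ \hline
A_n&n(n+1)/2&q^{n(n+1)/2}&q^{-(n+1)/2}\\
B_n&n^2&q^{n(n+e-1)}&q^{-(n+e-1)}\\
D_n&n(n-1)&q^{n(n-1)}&q^{-(n-1)}
\end{array}
\]
In each case $-k\theta$ is the eigenvalue named in the introduction. Define $i^*$ by $s_{i^*}=w_0s_iw_0$. Then $i^*=n+1-i$ in type $A_n$. In the other types $i^*=i$, except that $+$ and $-$ are swapped in type $D_n$ for odd $n$.

We use four facts. The first three are basic building theory; see \cite{AB08} and \cite[Section 8.4]{GP00}.

\begin{enumerate}
\item[(F1)] $A_vA_w=A_{vw}$ whenever $\ell(vw)=\ell(v)+\ell(w)$. Hence the $T_i$ satisfy the braid relations, and $T$ is the product of the $T_i$ along a reduced word for $w_0$. In type $B_n$ we may take $T=(T_1\cdots T_n)^n$. Moreover $A_{w_0}=A_{s_i}A_{s_iw_0}=A_{s_iw_0}A_{s_{i^*}}$ gives $E_iT=TE_{i^*}$. In particular $T^2$ commutes with every $E_i$.

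\item[(F2)] A function is fixed by all $E_j$ with $j\ne i$ if and only if it depends only on $U_i$. It is fixed by all $E_j$ if and only if it is constant.

\item[(F3)] The stabilizer of a flag $c$ is transitive on the flags opposite to $c$. Hence, if $v$ depends only on the element of type $i$, then $(Tv)(c)$ is the average of $v$ over the elements opposite to the element $U_{i^*}$ of $c$.

\item[(F4)] The opposition graph on the points of $\PS(n,e,q)$ is strongly regular, with valency $q^{2n+e-2}$ and further eigenvalues $-q^{n-1}$ and $q^{n+e-2}$. The eigenvalue $-q^{n-1}$ has multiplicity $g$ \cite[Theorem 2.2.12]{BVM22}. So by (F3), in types $B_n$ and $D_n$ the point functions of mean zero form an orthogonal sum $L_-\oplus L_+$, where $\dim L_-=g$, and $T$ acts as $-\theta$ on $L_-$ and as $q^{-n}$ on $L_+$.
\end{enumerate}

It remains to recall the two modules in Theorem~\ref{thm:B}. The irreducible modules are labelled by the irreducible representations of $W$. The labelling preserves the dimension and the multiplicity of the eigenvalue $-1$ of each generator \cite[Chapter 8]{GP00}. The label $([n-1],[1])$ belongs to the natural representation of $W$, the only irreducible one of dimension $n$ in which every $s_i$ is a reflection. Thus a \textbf{reflection module} is an irreducible module of dimension $n$ on which every $I-E_i$ has rank one. All reflection modules are isomorphic, and $M$ is their sum.

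The label $(\emptyset,[n])$ gives the module
\[
Z=\{v\in\C^\cC: E_1v=\dots=E_{n-1}v=v,\ E_nv=0\},
\]
on which $T$ acts as $(-q^{-e})^n$ by (F1). It consists of the functions on generators that sum to zero around every $(n-1)$-space. This is the eigenspace for the least eigenvalue of the dual polar graph, so $\dim Z=q^e\prod_{i=1}^{n-1}(q^{i+e}+1)/(q^{i-e}+1)$ by \cite[Theorem 9.4.3]{BCN89}. Of this formula we need only that $Z\neq0$, and only for the last sentence of Theorem~\ref{thm:B}(b).

\section{Locating the smallest eigenvalue}\label{sec:det}

\begin{lemma}\label{lem:det}
Let $V\ne0$ be a module that contains no non-zero point function, and suppose that $T^2$ acts on $V$ as the scalar $\mu^2$.
\begin{enumerate}
\item[(a)] In types $A_n$ and $D_n$ we have $|\mu|<\theta$.
\item[(b)] In type $B_n$, if $V\cap Z=0$, then $|\mu|\le\theta$, with strict inequality if $e>0$.
\end{enumerate}
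\end{lemma}

\begin{proof}
Let $d=\dim V$ and let $r_i$ be the rank of $I-E_i$ on $V$, so that $|\det T_i|_V|=q_i^{-r_i}$. If $i$ and $j$ are joined by a simple edge, then $T_iT_jT_i=T_jT_iT_j$ shows that $T_i$ and $T_j$ are conjugate on $V$, and so $r_i=r_j$. By (F2), the fixed spaces in $V$ of the $E_i$ with $i\ne1$ intersect trivially. Adding their codimensions gives
\begin{equation}\label{eq:codim}
d\le\sum_{i\ne1}r_i.
\end{equation}

(a) All $r_i$ have a common value $r$, and \eqref{eq:codim} gives $r>d/n$. Taking determinants in (F1), we find
\[
|\mu|^d=q^{-\ell(w_0)r}<q^{-\ell(w_0)d/n}=\theta^d.
\]

(b) Now $r_1=\dots=r_{n-1}=r$, and \eqref{eq:codim} reads $d\le(n-2)r+r_n$. We claim that also $d\le nr$. If not, there is a non-zero $v\in V$ such that $v$ is fixed by $E_1,\dots,E_{n-1}$ and $E_nv$ is fixed by $E_{n-1}$, since each of these $n$ conditions has codimension at most $r$. As $E_n$ commutes with $E_1,\dots,E_{n-2}$, the vector $E_nv$ is fixed by every $E_i$. It is therefore a constant function in $V$, and so it is zero. But then $v\in Z$, a contradiction.

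Taking determinants gives $|\mu|^d=q^{-n(n-1)r-ner_n}=\theta^dq^{-\Delta}$, where
\begin{align*}
\Delta&=n(n-1)r+ner_n-(n+e-1)d\\
&=\Big(n-1-\frac{e(n-2)}2\Big)(nr-d)+\frac{en}2\big((n-2)r+r_n-d\big)+\frac{en}2r_n.
\end{align*}
The first coefficient is positive because $e\le2$, so all three terms are non-negative. If $e>0$ and all three vanish, then $nr=d=(n-2)r$, which contradicts $d>0$.
\end{proof}

\section{A spanning set for the eigenspace}\label{sec:span}

We record families of functions as the columns of $\cC\times\cP$ matrices. Let $J$ be the all-one matrix. Let $X_i(c,P)=1$ if $P\subseteq U_i$, and in a polar space let $Y_i(c,P)=1$ if $P\subseteq U_i^\perp$; all other entries are zero. Thus $X_0=0$ and $Y_0=J$. We write $X^\circ$ for the matrix obtained from $X$ by subtracting from each column its mean. This operation commutes with multiplication by $T$ and by $E_i$.

Suppose that $U_i$ runs through the $q+1$ subspaces between $U_{i-1}$ and $U_{i+1}$. A point of $U_{i-1}$ lies in all of them, and any other point of $U_{i+1}$ lies in exactly one. Likewise a point of $U_{i+1}^\perp$ is orthogonal to all of them, and any other point of $U_{i-1}^\perp$ to exactly one. Hence
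\begin{equation}\label{eq:local}
(q+1)E_iX_i=qX_{i-1}+X_{i+1},\qquad (q+1)E_iY_i=Y_{i-1}+qY_{i+1}.
\end{equation}
Relations of this shape already settle all questions of linear independence.

\begin{lemma}\label{lem:indep}
For each node $i$, let $\Psi_i$ be a $\cC\times\cP$ matrix whose columns have mean zero and depend only on $U_i$. Suppose that $E_i\Psi_i=\sum_{j\sim i}c_{ij}\Psi_j$, with all $c_{ij}\ne0$. Then $R=\sum_i\col(\Psi_i)$ is a module, and
\[
\sum_i\Psi_iu_i=0\iff u_i\in\ker\Psi_1\text{ for all }i.
\]
Consequently, if $F_1,\dots,F_m$ are linear combinations of the $\Psi_i$ with linearly independent coefficient vectors, then $\ker F_j=\ker\Psi_1$ for all $j$, and the sum of the spaces $\col(F_j)$ is direct.
\end{lemma}

\begin{proof}
We have $E_j\Psi_i=\Psi_i$ for $j\ne i$, so $R$ is a module. If $\sum_i\Psi_iu_i=0$, then applying $I-E_i$ shows that $\Psi_iu_i$ is fixed by $E_i$ as well. So it is constant, and hence zero.

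If $\Psi_iu=0$, then $\sum_{j\sim i}\Psi_j(c_{ij}u)=E_i\Psi_iu=0$, and by the previous paragraph $\Psi_ju=0$ for all $j\sim i$. The diagram is connected, so all $\Psi_i$ have the same kernel. This proves the equivalence.

Finally, if $F_j=\sum_if_{ij}\Psi_i$, then $\sum_jF_ju_j=0$ means that $\sum_jf_{ij}u_j\in\ker\Psi_1$ for all $i$. Since $(f_{ij})$ has independent columns, this holds exactly when every $u_j$ lies in $\ker\Psi_1$.
\end{proof}

\section{Application in each type}\label{sec:types}

In each type we take three steps. We choose matrices $\Psi_i$ as in Lemma~\ref{lem:indep} and find the action of $T$ on $R$. We then treat the complement $(\C\one+R)^\perp$ with Lemma~\ref{lem:det}. Lastly we express the functions $\chi_j^P$ in terms of the $\Psi_i$.

\subsection{Type $A_n$}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\textbf{Step 1.} Let $N=n+1$ and $\Psi_i=X_i^\circ$, so that $\Psi_0=\Psi_N=0$. By \eqref{eq:local}, Lemma~\ref{lem:indep} applies, and $\ker\Psi_1$ consists of the constant vectors.

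By (F3), $(TX_i)(c,P)$ is the proportion of complements of $U_{N-i}$ that contain $P$. This is zero if $P\subseteq U_{N-i}$. Otherwise it is $(q^i-1)/(q^N-q^{N-i})=q^{i-N}$, by symmetry among the points outside $U_{N-i}$. So $TX_i=q^{i-N}(J-X_{N-i})$, and hence
\[
T\Psi_i=-q^{i-N}\Psi_{N-i}.
\]
In particular $T^2$ acts on $R$ as $q^{-N}=\theta^2$.

\textbf{Step 2.} The module $\C\one+R$ contains every point function. By (F1), each eigenspace of $T^2$ in its orthogonal complement is a module, and Lemma~\ref{lem:det}(a) applies to it. So all eigenvalues of $T$ on this complement have absolute value less than $\theta$. It follows that no eigenvalue of $T$ is below $-\theta$, and that the $(-\theta)$-eigenspace is $(\theta I-T)R$. This space is spanned by the columns of the matrices
\[
H_i=q^{N-i}(\theta I-T)\Psi_i=q^{N/2-i}\Psi_i+\Psi_{N-i}.
\]
As $H_{N-i}$ is a multiple of $H_i$, it suffices to take $1\le i\le N/2$. By Lemma~\ref{lem:indep} the dimension is $\lfloor N/2\rfloor(|\cP|-1)$, as claimed.

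\textbf{Step 3.} Let $N=2m$. The functions $\chi_j^P$ are the columns of
\[
F_j=q^j(X_m-X_{m-j})-(X_{m+j}-X_m).
\]
The columns of $X_i$ have mean $(q^i-1)/(q^N-1)$, so those of $F_j$ have mean zero. Therefore $F_j=\frac12(q^j+1)H_m-H_{m-j}$, where $H_0=0$. This is an invertible linear change from $H_1,\dots,H_m$ to $F_1,\dots,F_m$, so the $\chi_j^P$ span the eigenspace. By Lemma~\ref{lem:indep}, the only linear relations among them are generated by $\sum_P\chi_j^P=0$, $j\in[m]$. This gives the stated basis.
\end{proof}

\subsection{Type $B_n$}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\textbf{Step 1.} For $0\le i\le n$ put
\[
\Phi_i=q^{n-i+e-1}X_i+Y_i,\qquad\Psi_i=\Phi_i^\circ.
\]
Then $\Psi_0=0$ and $\Phi_n=(q^{e-1}+1)X_n$. We have
\begin{equation}\label{eq:rec}
(q+1)E_i\Phi_i=\Phi_{i-1}+q\Phi_{i+1}\quad(1\le i<n),\qquad (q^e+1)E_nX_n=\Phi_{n-1}.
\end{equation}
The first relation follows from \eqref{eq:local}. The second holds because a point of $U_{n-1}$ lies in all $q^e+1$ generators on $U_{n-1}$, and any other point of $U_{n-1}^\perp$ lies in exactly one. So Lemma~\ref{lem:indep} applies.

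Let $B$ be the adjacency matrix of the opposition graph on points. Then $\Phi_1(c,P)$ is the $(U_1,P)$-entry of $q^{n+e-2}I-B$, plus $1$. By (F4) it follows that $\col(\Psi_1)=L_-$. Hence $\Psi_1$ has rank $g$ and $T\Psi_1=-\theta\Psi_1$. Since $T$ commutes with every $E_i$, induction along \eqref{eq:rec} gives $T\Psi_i=-\theta\Psi_i$ for all $i$.

\textbf{Step 2.} We first show that $R=M$. Fix a point $P$, and let $\psi_i$ be the column of $\Psi_i$ indexed by $P$. Since $\psi_1\ne0$, Lemma~\ref{lem:indep} shows that the $\psi_i$ span a module $R^P$ of dimension $n$. On this module $I-E_i$ has rank one, with image spanned by $\alpha_i=\psi_i-\sum_{j\sim i}c_{ij}\psi_j$.

Suppose that $R^P=V\oplus V'$ for two modules $V$ and $V'$. Then each $\alpha_i$ lies in $V$ or in $V'$. As $(I-E_j)\alpha_i=-c_{ij}\alpha_j$ for $j\sim i$, they all lie in the same summand, say $V$. Now $V'$ is fixed by every $E_i$ and consists of functions of mean zero, so $V'=0$. Thus $R^P$ is a reflection module, and $R\subseteq M$.

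If $M\cap R^\perp$ were non-zero, it would contain a module isomorphic to $R^P$. The image of $\psi_1$ in that module would be a non-zero point function with eigenvalue $-\theta$, by (F1) and (F2). But all such functions lie in $L_-\subseteq R$. Hence $R=M$.

Next let $V$ be an eigenspace of $T$ in $(\C\one+M+Z)^\perp$ for an eigenvalue $\mu<0$. It is a module by (F1), and it contains no non-zero point function by (F4). By Lemma~\ref{lem:det}(b) we have $\mu\ge-\theta$, with strict inequality if $e>0$. It remains to compare $-\theta$ with the eigenvalue $(-q^{-e})^n$ on $Z$. The latter is positive for even $n$. For odd $n$ it is greater than, equal to or less than $-\theta$ according as $e>1$, $e=1$ or $e<1$, since $ne-(n+e-1)=(n-1)(e-1)$. This proves (b).

\textbf{Step 3.} The functions $\chi_j^P$ are the columns of
\[
F_j=(q^{j+e-1}+1)X_n-\Phi_{n-j}.
\]
Let $p$ be the mean of a column of $X_n$, and $p_j$ the mean of that column of $\Phi_{n-j}$. Then $p_0=(q^{e-1}+1)p$, and \eqref{eq:rec} gives $p_1=(q^e+1)p$ and $p_{j+1}=(q+1)p_j-qp_{j-1}$. Hence $p_j=(q^{j+e-1}+1)p$. So the columns of $F_j$ have mean zero, and
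\[
F_j=\frac{q^{j+e-1}+1}{q^{e-1}+1}\Psi_n-\Psi_{n-j}.
\]
This is an invertible linear change from $\Psi_1,\dots,\Psi_n$ to $F_1,\dots,F_n$. By Lemma~\ref{lem:indep} we obtain $M=\col(F_1)\oplus\dots\oplus\col(F_n)$, with summands of dimension $g$. This proves (a).
\end{proof}

\subsection{Type $D_n$}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
\textbf{Step 1.} Define $\Phi_i$ for $i\le n-1$ as before, with $e=0$, and note that $\Phi_{n-1}=X_++X_-$. The first relation in \eqref{eq:rec} holds for $i\le n-2$. A point of $U_{n-2}^\perp$ outside $U_{n-2}$ lies in exactly one generator of each class on $U_{n-2}$, so also $(q+1)E_\pm X_\pm=\Phi_{n-2}$. Thus Lemma~\ref{lem:indep} applies to $\Psi_i=\Phi_i^\circ$ for $i\le n-2$ and $\Psi_\pm=X_\pm^\circ$.

As before, $\col(\Psi_1)=L_-$. Since $T$ commutes with $E_1,\dots,E_{n-2}$, induction shows that $T$ acts as $-\theta$ on $\Psi_1,\dots,\Psi_{n-2}$ and on $\Psi_++\Psi_-$. The last statement can be written as
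\[
T\Psi_++\theta\Psi_{+^*}=-(T\Psi_-+\theta\Psi_{-^*}).
\]
By (F3), the left side depends only on $U_{+^*}$ and the right side only on $U_{-^*}$. By (F2) their columns are constant, and hence zero. So $T$ acts on $\Psi_+-\Psi_-$ as $-\theta$ if $n$ is even and as $\theta$ if $n$ is odd.

\textbf{Step 2.} Let $V$ be an eigenspace of $T^2$ in $(\C\one+R)^\perp$, with eigenvalue $\mu^2$. If $V$ contains a non-zero point function, then that function lies in $L_+$, and $|\mu|=q^{-n}<\theta$. Otherwise $|\mu|<\theta$ by Lemma~\ref{lem:det}(a). So $-\theta$ is the smallest eigenvalue of $T$, and its eigenspace lies in $R$, where Step 1 describes it.

\textbf{Step 3.} The functions $\chi_j^P(c^+)+\chi_j^P(c^-)$ are the columns of
\[
F_j'=(q^{j-1}+1)\Phi_{n-1}-2\Phi_{n-j}.
\]
They have mean zero because the $\chi_j^P$ do, so $F_j'=(q^{j-1}+1)(\Psi_++\Psi_-)-2\Psi_{n-j}$ for $j\ge2$. Hence $F_2',\dots,F_n'$ arise from $\Psi_1,\dots,\Psi_{n-2},\Psi_++\Psi_-$ by an invertible linear change. The functions $\chi_1^P(c^+)$ are the columns of $X_+-X_-=\Psi_+-\Psi_-$. Lemma~\ref{lem:indep} completes the proof.
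\end{proof}

\begin{remark}\label{rem:D}
In the arXiv version of \cite{DBMM24}, Section 5.4 gives the eigenspace in type $D_n$ as $\col(F_1')\oplus\dots\oplus\col(F_n')$, and Theorem 3.1 gives its dimension as $ng$, for all $n\ge4$. However, $F_1'=2\Phi_{n-1}-2\Phi_{n-1}=0$. For even $n$ the stated dimension is correct, but $F_1'$ has to be replaced by $X_+-X_-$. For odd $n$ the stated spanning set is correct, but the dimension is $(n-1)g$. As a check, for $D_3=A_3$ we have $g=(q^4-q)/(q-1)$, and Theorem~\ref{thm:A} gives multiplicity $2g$.
\end{remark}

\end{document}
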